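\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\tO{\widetilde O}
\def\bs{\mathbf{s}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\DeclareMathOperator{\Tr}{Tr}

\title{On isolated points of the Markov spectrum: the Crisp--Moran conjecture for large Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the Markov spectrum. Crisp and Moran showed that $\sqrt{9+4/q^2}\in M$ for every Markov number $q$, and conjectured that these points are isolated in $M$. We prove their conjecture with at most finitely many exceptions. The proof is arithmetic. If $H\in M$ is close to $3$, then congruences and a form of Runge's method prevent $2/\sqrt{H^2-9}$ from being a Markov number, unless every geodesic attaining the height $H$ is of a rigid periodic type.
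\end{abstract}

\maketitle

\section{Introduction}

The \emph{Markov spectrum} $M$ is the set of finite values of
\[
\sqrt{b^2-4ac}\Big/\inf_{(m,n)\in\Z^2\setminus\{0\}}|am^2+bmn+cn^2|
\]
taken over real indefinite binary quadratic forms. By Markov's theorem, $M\cap(0,3)$ consists of the numbers $\sqrt{9-4/q^2}$, where $q$ is a \emph{Markov number}, that is, an entry of a solution of $x^2+y^2+z^2=3xyz$ in positive integers (see \cite{Cassels,CF}). On the other side of $3$ the spectrum is far from discrete: Moreira~\cite{Moreira} proved that $M\cap(3,3+\varepsilon)$ has positive Hausdorff dimension for every $\varepsilon>0$. In this work we study a natural sequence of points in this region.

\subsection{The Crisp--Moran conjecture}

The \emph{height} of a geodesic on the modular surface is the supremum of the Euclidean diameters of its lifts to the upper half-plane, and $M$ is the set of finite heights. The values below $3$ come from simple closed geodesics on the modular torus \cite{Cohn,Haas}. In 1993, Crisp and Moran \cite{CM,Crisp} considered closed geodesics with one self-intersection. Those which they called proper have the heights $\sqrt{9+4/q^2}$, with $q$ a Markov number. They conjectured that all of these numbers are isolated points of $M$.

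Crisp and Moran proved that these geodesics are \emph{locally} isolated: their heights are not approached by those of geodesics with nearby highest arcs. Schmidt and Sheingorn extended local isolation to a wider class and sorted the low non-simple geodesics into seven types \cite{SS1}. They then verified the conjecture for approximation by closed geodesics of the first three types \cite{SS2}. The remaining difficulty is global. One must show that $\sqrt{9+4/q^2}$ avoids Cantor sets of heights produced by geodesics which have nothing to do with $q$.

\begin{theorem}\label{thm:main}
For all but finitely many Markov numbers $q$, the number $\sqrt{9+4/q^2}$ is an isolated point of $M$.
\end{theorem}

Odd Markov numbers are $1$ modulo $4$, and even ones are $2$ modulo $32$ by a theorem of Zhang~\cite{Zhang}. So Theorem~\ref{thm:main} is a special case of the next result. Define polynomials $U_m=U_m(X)$ by $U_0=0$, $U_1=1$ and $U_{m+1}=XU_m-U_{m-1}$.

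\begin{theorem}\label{thm:general}
Let $q$ be a sufficiently large integer with $q\equiv1\pmod 4$ or $q\equiv2\pmod 8$. If $\sqrt{9+4/q^2}$ belongs to $M$, then it is isolated in $M$, and $q=rU_m(3r)$ for some Markov number $r$ and some $m\ge1$.
\end{theorem}

Heights of this form with $m\geq2$ appear in \cite[Theorem 2]{SS1}.

The proof has two steps, \emph{local uniqueness} and \emph{self-replication}. This scheme is standard in the study of the spectra; for example, it is used in \cite[Section 4]{EJM} to isolate a particular periodic value. Self-replication is the known local isolation, and we include a short proof in Section~\ref{sec:setup}. The new part is local uniqueness, which occupies Sections~\ref{sec:small}--\ref{sec:tie}. It uses McShane's gaps \cite{McShane}, the Markov fractions and companions of Springborn \cite{Springborn}, and the method of Runge \cite{Runge}. For expansions of square roots in a related setting, see Corvaja and Zannier \cite{CZ}.

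\subsection{Open questions}

Our argument is by compactness and gives no explicit bound for $q$. It therefore leaves the following part of the conjecture open.

\begin{question}
Is the exceptional set in Theorem~\ref{thm:main} empty?
\end{question}

The congruence conditions on $q$ are used only in Subsection~\ref{sub:fixed}.

\begin{question}
Does Theorem~\ref{thm:general} hold for all large integers $q$?
\end{question}

\section{Geodesics of height close to 3}\label{sec:setup}

\subsection{Self-replication and local uniqueness}

We shrink the real line by a factor $3$, and write $\Gamma$ for the resulting conjugate of $\mathrm{PSL}_2(\Z)$. A rational $c=m/(3n)$, with $n>0$ and $\gcd(m,n)=1$, has \emph{weight} $N=3n$. An element of $\Gamma$ sending $c$ to $\infty$ has the form
\begin{equation}\label{eq:g}
g(p)=\bar c-\frac1{N^2(p-c)}.
\end{equation}
Let $v<u$ and $\delta=u-v$. A \emph{lift} is a $\Gamma$-image $\{p,p^*\}$ of $\{v,u+1\}$, and its \emph{diameter} is $|p-p^*|$. We call $(v,u)$ \emph{extremal} if all lifts have diameter at most $1+\delta$. Every element of $M$ is a height attained by some lift \cite[Chapter 1, Lemma 6]{CF}. Hence $3(1+\delta)\in M$ if and only if there is an extremal pair with $u-v=\delta$.

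If $(v,u)$ is extremal, then so is its reflection $(-u,-v)$. The endpoints of its lifts are irrational, and \eqref{eq:g} gives
\begin{equation}\label{eq:cusp}
N^2|p-c|\,|p^*-c|\ge\frac{|p-p^*|}{1+\delta}
\end{equation}
for every lift and every rational $c$. Define $\eta,Q,R>0$ by
\[
\eta=\delta/2,\qquad R=Q^2=\frac1{\eta(1+\eta)}.
\]
The height $3(1+\delta)$ equals $\sqrt{9+4/q^2}$ exactly when $Q=3q$.

\begin{lemma}[Self-replication]\label{lem:self}
Let $(v,u)$ be extremal, and let $c\in(v,u)$ be a rational of weight $N$. Then $N\ge Q$. If $N=Q$, then $(v,u)$ is isolated among extremal pairs.
\end{lemma}

\begin{proof}
Put $s=u-c$ and $t=c-v$. Applying \eqref{eq:cusp} to $\{v,u+1\}$ and $\{v-1,u\}$ gives $N^2t(1+s)\ge1$ and $N^2s(1+t)\ge1$. Adding these and using $st\le\eta^2$, we get $N\ge Q$, with equality only if $s=t=\eta$.

Suppose that $N=Q$, and now let $(c-t,c+s)$ be any extremal pair with $s,t$ close to $\eta$. The map $\psi(t)=1/(N^2t)-1$ fixes $\eta$, and $\psi'(\eta)<-1$. Applying \eqref{eq:g} and its inverse alternately, with translations by $\pm1$ in between, produces lifts of diameter $|1+\psi^j(t)+\psi^{-j}(s)|$ for all $j\in\Z$. If $t\ne\eta$, then for some $j\ge0$ the number $\psi^j(t)$ exceeds $\eta$ by a fixed amount, while $\psi^{-j}(s)$ stays close to $\eta$. This contradicts extremality. So $t=\eta$, and likewise $s=\eta$.
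\end{proof}

Markov fractions and their companions are defined in the next subsection. Their weights are the numbers $3rU_m(3r)$, with $r$ a Markov number.

\begin{theorem}[Local uniqueness]\label{thm:unique}
Let $q$ be a sufficiently large integer with $q\equiv1\pmod4$ or $q\equiv2\pmod8$. If $(v,u)$ is extremal and $Q=3q$, then the interval $(v,u)$ contains a Markov fraction or a companion of weight $Q$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The form of $q$ follows from Theorem~\ref{thm:unique}. Suppose that other points of $M$ converge to $\sqrt{9+4/q^2}$. After translations, a subsequence of their extremal pairs converges to an extremal pair with $Q=3q$. This contradicts Theorem~\ref{thm:unique} and Lemma~\ref{lem:self}.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:unique}. \emph{We assume that there is a sequence of counterexamples with $q\to\infty$.} Its index is suppressed. We pass freely to subsequences, including diagonal ones, and the symbols $O$, $o$ and the word ``fixed'' refer to this sequence. Note that $R\equiv0\pmod9$, and that
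\begin{equation}\label{eq:cong}
Q\equiv3\pmod4\qquad\text{or}\qquad Q\equiv6\pmod8.
\end{equation}

\subsection{Markov fractions and companions}\label{sub:fractions}

We recall some standard facts; see \cite{Bowditch,Cassels,Springborn}. For a rational $x$ of weight $X$, put
\[
\phi_x^\pm(p)=x\pm\frac1{X^2(1\mp(p-x))}.
\]
The points of $\frac13\Z$ are \emph{Markov fractions}, and consecutive ones are \emph{adjacent}. Recursively, adjacent Markov fractions $x<y$ are the \emph{parents} of a Markov fraction $z=\phi_x^+(y)$ adjacent to both. Their weights satisfy $X^2+Y^2+Z^2=XYZ$, with $Z$ the larger root, and
\begin{equation}\label{eq:triple}
z-x=\frac Y{XZ},\qquad y-z=\frac X{YZ},\qquad y-x=1-\frac Z{XY},\qquad \phi_z^+=\phi_x^+\phi_y^+.
\end{equation}
The maps $\phi^\pm_x$ of Markov fractions lie in $\Gamma$. Weights of adjacent fractions have greatest common divisor $3$.

Given a Markov fraction $x$, write $\phi=\phi_x^+$, write $X=\lambda+\lambda^{-1}$ with $\lambda>1$, and set
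\[
w=\lambda^{-2},\qquad D=X^2-4,\qquad h=\frac w{1+w},\qquad x^\pm=x\pm h,\qquad F=\frac{(1+w)^2}{1-w}=\frac{X^2}{\lambda\sqrt D}.
\]
The interval $[x^-,x^+]$ is the \emph{gap} of $x$. The gaps are disjoint, and their union has full measure; this is McShane's identity \cite{McShane,Bowditch}.

Let $z_0$ be the right parent of $x$, or $x+\frac13$ if $X=3$. The \emph{fan} of $x$ consists of the Markov fractions $z_k=\phi^k(z_0)$, which decrease to $x^+$. Their weights are
\[
Z_k=C\lambda^k+C'\lambda^{-k},\qquad CC'=X^2/D,
\]
where the prime denotes conjugation in $\Q(\lambda)$. We use this formula for all $k\in\Z$. Then $Z_0,Z_{-1}\le X$ and $Z_0Z_{-1}\le3X$. Put $\kappa=C'/C$ and $\tau_k=\kappa w^k$.

The fractions $c_m=\phi^m(\infty)$ increase from $c_1=x$ to $x^+$ and have weights $W_m=XU_m(X)$. For $m\ge2$ they are the right \emph{companions} of $x$. Left companions are defined using $\phi_x^-$.

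The coordinate
\[
e(p)=\frac{1+w}2\cdot\frac{p-x^+}{x^-+1-p}
\]
satisfies $e\circ\phi=we$. It takes the values $\frac{1+w}2\tau_k$ at $z_k$, $-\frac{1+w}2w^m$ at $c_m$, and $-\frac{1+w}2$ at $\infty$. Also
\begin{equation}\label{eq:eta}
\eta=\frac{e(u)-e(v)}{F\,\bigl(1+\frac{2e(u)}{1+w}\bigr)\bigl(1+\frac{2e(v)}{1+w}\bigr)}.
\end{equation}
Since $z_k-x^+\asymp\tau_k\asymp Z_k^{-2}$ for $k\geq1$, the distance between the gaps of adjacent fractions of weights $X,Y$ is $O(X^{-2}Y^{-2})$. Finally, direct computation gives
\begin{equation}\label{eq:Phi}
e(p)\,\Phi(e(p+1))=-\frac{(1+w)^2}4,\qquad e(2x-p)=-w\,\Phi(e(p)/w),\qquad\text{where }\Phi(t)=\frac{1+t}{1+4t/X^2}.
\end{equation}

\subsection{The endpoints of a lift}

The \emph{digits} of $x$ are the numbers $\tau_k$ with $k\ge1$ and $-w^m$ with $m\ge2$.

\begin{lemma}\label{lem:step}
Let $\{p,p^*\}$ be a lift with $x<p<z_0$ and $p\ne x^+$. There are a unique digit $a$ and a unique $p_1<x+1$ such that $e(p)=a\Phi(e(p_1))$. Define $p^\circ$ by $e(p^\circ)e(p^*)=-a(1+w)^2/4$. Then $\{p_1,p^\circ+1\}$ and $\{\phi^{-1}(p^\circ),\phi(p_1)+1\}$ are lifts if $a>0$, and mirror images of lifts about $x$ if $a<0$. In particular,
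\begin{equation}\label{eq:step}
p_1\ge p^\circ-\delta,\qquad\phi(p_1)\le\phi^{-1}(p^\circ)+\delta.
\end{equation}
\end{lemma}

\begin{proof}
The map $\Phi\circ e$ sends $(-\infty,x+1)$ onto $(\frac{1+w}2,\frac{1+w}{2w})$. The multiples of this interval by the digits are the images under $e$ of the intervals $(z_k,z_{k-1})$ and $(c_{m-1},c_m)$. This gives $a$ and $p_1$.

Let $\iota$ be the involution $e\mapsto-a(1+w)^2/(4e)$. Then $p^\circ=\iota(p^*)$, and $p_1=\iota(p)+1$ by \eqref{eq:Phi}. If $a=\tau_k$, then $\iota$ exchanges $\infty$ with $z_k$ and $x$ with $z_{k-1}$. So it is the element $p\mapsto\phi_{z_k}^+(p+1)$ of $\Gamma$. If $a=-w^m$, then $\iota(p)=2x+1-\phi^{-m}(p)$, and $\phi^{-1}\iota$ has the same form with $m-1$ in place of $m$. Now apply $\iota$ and $\phi^{-1}\iota$ to $\{p,p^*\}$, and use $\phi^{-1}(p_1-1)=\phi(p_1)+1$.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $\{p,p^*\}$ be a lift of diameter $1+O(\delta)$ with $x<p<x^+$. Then $p=\phi^{m-1}(\tilde p)$, where $m\ge2$, $w^m=O(\delta)$, and $\tilde p=x^-+O(\delta)$ is an endpoint of a lift of diameter $1+O(\delta)$. If $p^*<p$, then $w^{m-1}=O(\delta)$.

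If $\delta=o(w)$, then $c_{m-1}<p<c_m$. If also $(p,p^*)=(v,u+1)$, then
\begin{equation}\label{eq:sharp}
\tilde p=x^-+O\bigl(w\delta+\max\{u-x^+,0\}\bigr).
\end{equation}
\end{corollary}

\begin{proof}
If $w=O(\delta)$, then \eqref{eq:cusp} gives $X^2(p-x)=1+O(\delta)$, and we take $m=2$.

Suppose that $\delta=o(w)$, and let $a=-w^m$ be the digit of $p$. We have $-e(p^*)\asymp1$ if $p^*<p$, and $-e(p^*)\asymp1/w$ otherwise. So $\epsilon=x^+-\phi^{-1}(p^\circ)$ is positive and of order $w^{m-1}$ or $w^m$, respectively. Since $0<\phi'\le w$ to the left of $x^+$, \eqref{eq:step} yields
\[
-w(w\epsilon+\delta)\le\phi(p_1)-x^+\le\delta-\epsilon .
\]
Hence $\epsilon=O(\delta)$. By \eqref{eq:Phi}, the point $\tilde p=2x-\phi(p_1)$ has the required properties. For $(p,p^*)=(v,u+1)$ we have $\phi^{-1}(p^\circ)=\phi^{m-1}(2x-u)=v+O(w\delta)$. Thus $\delta-\epsilon=u-x^++O(w\delta)$, which gives \eqref{eq:sharp}.
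\end{proof}

By reflection, the same statement applies to the left half of a gap. We write $\tO(\cdot)$ for $O(\lambda^{O(1)}\,\cdot)$.

\begin{corollary}\label{cor:fan}
Suppose that $\delta\le\gamma\to0$ and $\lambda=\gamma^{-o(1)}$. Let $\{p,p^*\}$ be a lift with $x^+\ne p=x^++\tO(\gamma)$ and $p^*=x^+\pm1+\tO(\gamma)$. Let $a$ be the digit of $p$, and put $a^*=a$ if $p^*<p$ and $a^*=wa$ otherwise. Then $p_1$ and $p^\circ$ are $x^++\tO(\gamma)$, and
\[
e(p)=a\Bigl(1+\frac D{X^2}\,a_1+\tO(\gamma^2)\Bigr),\qquad
a^*-F\eta-\tO(\gamma^2)\le a_1\le\frac{a^*}{w^2}+\frac{F\eta}w+\tO(\gamma^2).
\]
Here $a_1$ is $0$, $-w^i$ or $\kappa^{\pm1}w^i$ for some $i\in\Z$, and the exponent of $\kappa$ is the sign of $a$.
\end{corollary}

\begin{proof}
We have $e(p^\circ)=a^*+\tO(\gamma^2)$, and $e(x^++t)=Ft/2+O(t^2)$ for small $t$. So \eqref{eq:step} gives all the estimates with $e(p_1)$ in place of $a_1$. Let $a_1$ be the digit of $p_1$, or $0$ if $p_1=x^+$. If $a<0$, we take this digit with respect to the reflected fraction $-x$, for which $\kappa$ is replaced by $w/\kappa$. Applying the same estimates to $\{p_1,p^\circ+1\}$ gives $e(p_1)=a_1+\tO(\gamma^2)$.
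\end{proof}

We now choose $x$.

\begin{lemma}\label{lem:locate}
After a reflection if necessary, one of the following holds:
\begin{enumerate}
\item[(I)] $x<v<z<u<y$, where $x,y$ are the parents of a Markov fraction $z$, and $X\le Y$;
\item[(II)] $x<v<u\le x^+$ for a Markov fraction $x$. In this case we put $Y=Z=\infty$.
\end{enumerate}
In both cases $u,v=x^++O(\delta)$, $\ u\le x^++O(Z^{-2})$ and $\delta=O(X^{-4})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:self}, $[v,u]$ lies between two consecutive points of $\frac13\Z$. Keep subdividing by Markov fractions. Either some new fraction falls in $(v,u)$, or the nested intervals shrink to half of a gap.

Inequality \eqref{eq:cusp} at $x$ gives $v\ge x^+-O(X^{-4})$. In case (I), applying it to $\{v-1,u\}$ at $y$ gives $y-u\ge Y^{-2}-O(Z^{-2})$. By \eqref{eq:triple}, $u-z=O(Z^{-2})$. This proves the last two estimates. The first follows from $Z\ge Q$ in case (I), and from Corollary~\ref{cor:gap} in case (II).
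\end{proof}

\section{Local uniqueness when $X=Q^{o(1)}$}\label{sec:small}

\subsection{Arithmetic in $\Q(\lambda)$}

Call a sequence \emph{huge} if its absolute value eventually exceeds every fixed power of $\lambda$, and \emph{tiny} if it is eventually below every such power. Call it \emph{moderate} if it stays between two such powers. For $t\in\Q(\lambda)$, let $t^\natural$ be $\Tr t$, $0$ or $t$ in these three cases.

\begin{lemma}\label{lem:round}
Let $r\in\Q$ and let $t_1,\dots,t_n\in\Q(\lambda)$, with $n$ fixed. Suppose that their denominators and the norms of the $t_i$ are $\tO(1)$. If $r-\sum t_i$ is tiny, then $r=\sum t_i^\natural$.
\end{lemma}

\begin{proof}
The conjugate of a huge term is tiny. So $\theta=r-\sum t_i^\natural$ is tiny, while $\theta-\theta'$ and the denominator of $\theta$ are $\tO(1)$. Its norm must therefore vanish.
\end{proof}

The same proof allows the terms to include a geometric progression with tiny unit ratio.

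Congruences below are taken in the localisation of $\Z[\lambda]$ at $3$. As $D\equiv-1\pmod3$, the residue field is $\F_9$. The number $C\sqrt D/3=(Z_1-Z_0/\lambda)/3$ lies in $\Z[\lambda]$ and has norm $-(X/3)^2\equiv-1\pmod3$. So its fourth power is $-1$ modulo $3$. Its square is $(X/3)^2/\kappa$. Hence $F\kappa^{\pm1}\in\frac9{\sqrt D}\Z[\lambda]$ and $\kappa^2\equiv-1\pmod 3$. Since $\kappa'=1/\kappa$, $w\equiv-1\pmod3$ and $\Tr w=X^2-2$, we obtain
\begin{equation}\label{eq:traces}
\Tr(\kappa^{\pm1}w^i)\equiv0\pmod3,\qquad\Tr(w^i)\equiv2(-1)^i\pmod9.
\end{equation}

\subsection{A formula for $R$}

Assume that $X=Q^{o(1)}$, so that $\delta$ is tiny. Apply Corollary~\ref{cor:fan} with $\gamma=\delta$ to $\{u,v-1\}$ and $\{v,u+1\}$. This gives numbers $a,a_1$ for $u$ and $b,b_1$ for $v$; we take both to be $0$ for a point equal to $x^+$. We have $a-b=F\eta+\tO(\delta^2)$. Up to errors $\tO(\delta^2)$,
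\begin{equation}\label{eq:bounds}
b\le a_1\le\frac a{w^2}+\frac{a-b}w,\qquad(1+w)b-a\le b_1\le\frac aw .
\end{equation}
Since $R+1=1/\eta+O(\eta)$, formula \eqref{eq:eta} gives
\begin{equation}\label{eq:R}
R+1=\frac F{a-b}+\frac{2X}{\sqrt D}\,\frac{a+b}{a-b}-(1-w)\frac{aa_1-bb_1}{(a-b)^2}+\tO(\delta).
\end{equation}
Digits have norm $1$. So if $ab\ne0$, the number $S=(a-b)^2/(ab)=\Tr(a/b)-2$ is rational, and
\begin{equation}\label{eq:SR}
S(R+1)=\frac Fb-\frac Fa+\frac{2X}{\sqrt D}\Bigl(\frac ab-\frac ba\Bigr)+t_1+t_2+\tO(S\delta),
\end{equation}
where $t_1=-(1-w)a_1/b$ and $t_2=(1-w)b_1/a$.

The first two terms on the right are huge and the third is rational. If $S\delta$ is tiny, Lemma~\ref{lem:round} shows that the moderate terms among $t_1,t_2$ have a rational sum. Each nonzero $t_i$ has norm $-D$, so it is irrational. Thus, when $S\delta$ is tiny,
\begin{equation}\label{eq:pair}
\text{either neither $t_i$ is moderate, or both are and $t_2\in\{-t_1,t_1'\}$.}
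\end{equation}

\subsection{The three cases}

\subsubsection*{Case 1: $ab<0$ and $S\delta$ is tiny}
By \eqref{eq:traces}, $S\equiv1\pmod3$. Reducing \eqref{eq:SR} by means of Lemma~\ref{lem:round}, we find $t_1^\natural+t_2^\natural\equiv1\pmod3$.

If $a_1>0$ then $\Tr t_1\equiv0\pmod 3$, and if $b_1<0$ then $\Tr t_2\equiv0\pmod 3$. By \eqref{eq:bounds}, if $a_1<0$ then $t_1=-(1-w)w^i$ with $i\ge0$, and if $b_1>0$ then $0<t_2\le(1+o(1))(1-w)/w$. So huge terms contribute $0$ modulo $3$. Now \eqref{eq:pair} forces $t_1=-(1-w)w^i$ and $t_2=t_1'=(1-w)w^{-i-1}$. The bound on $t_2$ gives $i=0$. Then $t_1+t_2=D\equiv-1\pmod3$, a contradiction.

\subsubsection*{Case 2: $ab>0$ and $a/b=w^{\pm J}$ with $J\ge1$ fixed}
Let $\sigma$ be the sign of $a$. If $\sigma=1$, write $(a,b)=(\tau_k,\tau_{k+J})$ and $N_i=Z_i$. If $\sigma=-1$, write $(a,b)=(-w^{k+J},-w^k)$ and $N_i=W_i$. The interval $(v,u)$ contains $z_k$ or $c_k$, of weight $N_k$.

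If $\sigma=1$, then \eqref{eq:bounds} gives $t_1=-\sqrt D\lambda^{2j-1}$ with $0\le j\le J+2$. If $\sigma=-1$, it gives $t_2=\sqrt D\lambda^{2j-1}$ with $1\le j\le J$. We have $S=DU_J^2$. With $T_i=\lambda^i+\lambda^{-i}$, the first two terms on the right of \eqref{eq:R} are, up to a tiny error,
\[
\frac{N_kN_{k+J-1}-\sigma X^2T_{J-1}/D}{U_J}\qquad\text{and}\qquad\frac{2\sigma XT_J}{DU_J}.
\]
Since $2T_J-XT_{J-1}=DU_{J-1}$, Lemma~\ref{lem:round} and \eqref{eq:pair} yield
\begin{equation}\label{eq:exact}
U_JR=N_kN_{k+J-1}+\sigma XU_{J-1}-U_J-\sigma r,\qquad r\in\{0,\,U_{2j-1}/U_J\}.
\end{equation}
If $J=1$, then $R=N_k^2+\tO(1)$. So $Q=N_k$, and we do not have a counterexample.

Let $J\ge2$. As $r$ is an integer, either $r=0$ or $J$ divides $2j-1$. So $r\in\{0,1\}$, unless $\sigma=1$, $J=3$ and $r=U_9/U_3$. In that case the right side of \eqref{eq:exact} is $2$ modulo $9$, which is impossible.

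The right side of \eqref{eq:exact} must be divisible by $9U_J$. We have $N_{i+J}\equiv-U_{J-1}N_i\pmod{3U_J}$ and $U_{J-1}^2\equiv1\pmod{U_J}$. So, modulo $9U_J$, we may replace $k$ by $-i$ with $0\le i<J$. The right side becomes
\[
\begin{cases}
-X^2U_iU_{J-1-i}-XU_{J-1}-U_J+r&\text{if }\sigma=-1,\\
Z_{-i}Z_{J-1-i}+U_{J-2}-r&\text{if }\sigma=1,\ i\ge1,\\
-U_{J-1}Z_0Z_{-1}+U_{J-2}-r&\text{if }\sigma=1,\ i=0.
\end{cases}
\]
The first and third numbers are negative, and the second is positive. All have absolute value less than $9U_J$. Indeed, $X<1.15\lambda$, $\ \lambda U_{J-1}\le U_J$, $\ U_iU_{J-1-i}\le U_{J-2}$, and for $i\geq 1$ we have $Z_{-i}Z_{J-1-i}\le\lambda^{J-2}Z_0Z_{-1}\le3X\lambda^{J-2}$. This is a contradiction.

\subsubsection*{Case 3: all other sequences}
Let $g$ be the one of $a,b$ with larger absolute value, let $g_1$ be the corresponding one of $a_1,b_1$, and let $g_0$ be the other of $a,b$. Either $g_0/g=w^J$ with $J\to\infty$, or $g_0=\tO(\delta^2)$. Up to a tiny error, \eqref{eq:R} reads
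\[
R+1=\frac F{|g|}\sum_{i\ge0}(g_0/g)^i\pm\frac{2X}{\sqrt D}\pm t,\qquad t=(1-w)g_1/g .
\]
If $g_0=\tO(\delta^2)$, only the terms $i=0,1$ are needed. Every term of the sum, with its factor $F/|g|$, is divisible by $9$. The number $t$ is not huge, and it is $0$, $(1-w)w^i$ or $-(1-w)w^i/\kappa$.

Apply Lemma~\ref{lem:round} and take half the trace of the result. By \eqref{eq:traces}, either $R+1\equiv0\pmod3$ or $R+1\equiv\pm2\pmod9$. Both contradict $R\equiv0\pmod9$.

\section{Runge's method on the Markov surface}\label{sec:large}

From now on $\log Q=O(\log X)$. In particular $X\to\infty$.

\subsection{Expansions}

Start from the adjacent pair $x,z_1$, whose weights satisfy $X\le Z_1\le X^2$. Replace it repeatedly by the parents of its member of larger weight. On the limiting ratio of the logarithms of the weights, this is the subtractive Euclidean algorithm. After a fixed number of steps we therefore reach adjacent fractions of weights $A,B$ such that $\log A\asymp\log B\asymp\log X$ and
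\[
\rho=\lim\frac{\log B}{\log A}\quad\text{is irrational or equal to }1 .
\]

Label these two fractions $(1,0)$ and $(0,1)$, and label each descendant by the sum of the labels of its parents. The weights $T_\bs$ extend to all primitive $\bs\in\Z^2$, with $T_{-\bs}=T_{\bs}$ and
\begin{equation}\label{eq:exchange}
T_{\bs+\bs'}+T_{\bs-\bs'}=T_\bs T_{\bs'},\qquad T_{\bs+\bs'}T_{\bs-\bs'}=T_\bs^2+T_{\bs'}^2\qquad(\det(\bs,\bs')=\pm1).
\end{equation}
Put $V=T_{(-1,1)}$, so that $T_\bs\in\Z[A,B,V]$, and put $\deg(i,j)=i+\rho j$.

If $\rho=1$, then $V=A^{o(1)}$. Up to reflection, $A$ and $B$ are then consecutive weights far along the fan of a fraction of weight $V$. Moreover $B/A=\mu+O(A^{-1})$, where $\mu+\mu^{-1}=V$.

Every fixed primitive vector of positive degree eventually labels a Markov fraction of weight $T_\bs$. To see this, move along that fan if $\rho=1$, and pass to earlier parents if $\rho$ is irrational. We call such fractions \emph{labelled}.

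Let $\alpha=T_{(1,1)}/B$ and $\beta=T_{(1,1)}/A$. Then
\[
(A,B,T_{(1,1)})=(1+\alpha^{-2}+\beta^{-2})\,(\alpha,\beta,\alpha\beta).
\]
So $T_{(i,j)}$ is a Laurent polynomial in $\alpha,\beta$ with integer coefficients, and its exponents are congruent to $(i,j)$ modulo $2$. The second relation in \eqref{eq:exchange} involves no subtraction. By induction, if $\alpha,\beta$ are given any degrees $\rho_1,\rho_2\ge0$, then $T_{(i,j)}$ has degree $|i\rho_1+j\rho_2|$, with leading coefficient $1$ when $\rho_1/\rho_2$ is irrational. In particular:
\begin{itemize}
\item $T_{(i,j)}$ has degree $|i|$ in $\alpha$ and degree $|j|$ in $\beta$;
\item if $\deg(i,j)>0$, then $T_{(i,j)}$ is $\alpha^i\beta^j$ plus terms of lower degree, where $\alpha,\beta$ have degrees $1,\rho$.
\end{itemize}

Let $\Lambda$ be the ring of sequences which, for every $L$, agree up to $O(A^{-L})$ with a fixed element of $\Z[\alpha^{\pm1},\beta^{\pm1}]$. Define $\Lambda_\Q$ in the same way with rational coefficients.

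\begin{lemma}\label{lem:runge}
A sequence of integers in $\Lambda$ is eventually given by a fixed element of $\Z[A,B,V]$. The same holds for $\Lambda_\Q$ and $\Q[A,B,V]$.
\end{lemma}

\begin{proof}
Take an approximation with error $O(A^{-1})$. For some $L$, its exponents of positive degree lie in the finite set
\[
\mathcal T=\{(i,j):i\le\rho L,\ j\le L,\ i+\rho j>0\}.
\]
Points of $\mathcal T$ satisfy $|i|\le\rho L$ and $|j|\le L$. So if $k\bs\in\mathcal T$, with $\bs$ primitive and $k\ge1$, all exponents of positive degree in $T_\bs^k$ lie in $\mathcal T$. Subtracting multiples of such powers, in order of decreasing degree, removes all terms of positive degree in finitely many steps.

If $\rho$ is irrational, the remainder is a constant plus $o(1)$, and we are done. If $\rho=1$, it is $g_0(V)+g_1(V)\mu+O(A^{-1/2})$, where $g_0,g_1$ are fixed polynomials over $\Z$ or $\Q$, respectively. As $V=A^{o(1)}$, the argument of Lemma~\ref{lem:round} shows that the error term vanishes. Then $g_1(V)=0$, since $\mu$ is irrational.
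\end{proof}

\begin{lemma}\label{lem:expansion}
We have $\eta\in\Lambda$.
\end{lemma}

\begin{proof}
For a labelled fraction $s$ of weight $T$, both $1/T$ and the half-length $h_s$ of its gap lie in $\Lambda$. Between two labelled fractions, finitely many labelled gaps cover everything except a set of measure $O(A^{-L})$. So the endpoints of labelled gaps lie in $x^++2\Lambda$.

Let $p$ be an endpoint of a lift of diameter $1+O(\delta)$, lying between two labelled fractions. We show by induction on $j\geq0$ that $p\in x^++2\Lambda+O(\delta^{j/2})$. This is clear if, for every $L$, the point $p$ is within $O(A^{-L})$ of an endpoint of a labelled gap. Otherwise Corollary~\ref{cor:gap} gives $p=(\phi_s^\pm)^{m-1}(\tilde p)$, with $s$ labelled and $m$ fixed.

On both sides of $s$ there are labelled fractions of weight $o(Q)$. So $\tilde p$ again lies between labelled fractions, and the induction hypothesis applies to it. The formula
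\[
\phi_s^\pm(p)-s^\pm=\frac{p-s^\pm}{T^2(1-h_s)(1\mp(p-s))}
\]
shows that $\phi_s^\pm$ preserves $x^++2\Lambda$ on points within a negative power of $A$ of $s$. Also $(\phi_s^\pm)^{m-1}$ contracts by a factor $O(\delta^{1/2})$. This completes the induction. Now take $p=u$ and $p=v$.
\end{proof}

\subsection{The leading terms of $\eta$}

Let $\bx$, $\by$ and $\bz=\bx+\by$ be the labels of the fractions in Lemma~\ref{lem:locate}, and let $n_x\le n_y$ be the degrees of $\bx,\by$. Give the $m$th right companion of $x$ the label $m\bx$, and the $m$th left companion of $y$ the label $m\by$. Labels are then the exponents of the leading monomials of the weights.

Let $\mathcal C$ be the set of those fractions with labels
\[
m\bx,\quad m\by\quad(m\ge2),\qquad\bz+j\bx,\quad\bz+j\by\quad(j\ge0)
\]
that lie in $(v,u)$. If $Y$ exceeds every fixed power of $A$, only the $m\bx$ matter below, and we regard the others as having infinite degree. In case (I), if $m\bx\in\mathcal C$, then $\mathcal C$ contains all $\bz+j\bx$ and all $j\bx$ with $j\ge m$. The same holds for $\by$.

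\begin{lemma}\label{lem:cells}
Let $N_c$ denote the weight of $c$. Let $W$ and $\widetilde W$ be the least weights of companions of $x$ and of $y$ in $\mathcal C$, or $\infty$ if there are none. Then
\[
\eta=\sum_{c\in\mathcal C}N_c^{-2}+E_x+E_y+O(\delta^2),\qquad E_x=O(W^{-2}Y^{-2}),\qquad E_y=O(\delta Y^2\widetilde W^{-2}),
\]
with $E_x=E_y=0$ in case \textup{(II)}.
\end{lemma}

\begin{proof}
We add up the lengths of the intersections of $(v,u)$ with the gaps. A Markov fraction between $x$ and $y$ has weight $T\ge Z\ge Q$. By Corollary~\ref{cor:gap}, its gap contributes $2T^{-2}$ if the fraction lies in $(v,u)$ and $0$ otherwise, up to $O(\delta T^{-2})$. The gaps other than those of $\bz+j\bx$ and $\bz+j\by$ have total length $O(Z^{-4})$.

For the gap of $x$, use Corollary~\ref{cor:gap} and
\[
x^+-\phi^{m-1}(x^-)=2\sum_{j\ge m}W_j^{-2}+O(W_m^{-4}).
\]
Replacing $x^-$ by $\tilde p$ changes this by $O(w^{m-1}|\tilde p-x^-|)$. For $p=u$ this is $O(\delta^2)$. For $p=v$ it is $O(\delta^2+W_m^{-2}Y^{-2})$, by \eqref{eq:sharp} and Lemma~\ref{lem:locate}. The gap of $y$ is treated in the same way, using only $\tilde p=y^++O(\delta)$.
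\end{proof}

Let $n$ be the least degree of a label in $\mathcal C$. \emph{For the rest of this section, assume that it is attained only once}, by a fraction of weight $N$. This fraction is $z$ or a companion of $x$. By Lemmas~\ref{lem:expansion} and~\ref{lem:cells}, $R\in\Lambda$ and $Q\in\Lambda_\Q$. So Lemma~\ref{lem:runge} gives fixed polynomials with
\begin{equation}\label{eq:PQ}
R=P(A,B,V),\qquad Q=P_1(A,B,V),
\end{equation}
where $P$ has integer coefficients and $P_1$ has rational coefficients.

Let $n_1$ be the next smallest degree in $\mathcal C$. Up to $O(\delta^2)$, the errors $E_x$ and $E_y$ are $O(X^{-2})$ times the second largest term of the sum in Lemma~\ref{lem:cells}. As we have a counterexample, $|Q-N|\ge1$. It follows that $2n_1\le3n$ and
\begin{equation}\label{eq:half}
Q-N\sim-\frac12\sum_{c\in\mathcal C,\ \deg c=n_1}\frac{N^3}{N_c^2}.
\end{equation}

Suppose that $\rho$ is irrational, or that $\rho=1$ and $V\to\infty$. Then a nonzero Laurent polynomial in $\alpha,\beta$ of degree $i$ has size $A^{i+o(1)}$. Hence $P_1^2=P$ as Laurent polynomials, and $P_1$ has integer coefficients by Gauss's lemma. But by \eqref{eq:half} the leading coefficients of $P_1-N$ equal $-\frac12$. This is a contradiction.

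\subsection{The case of fixed $V$}\label{sub:fixed}

Now let $\rho=1$ and let $V$ be fixed. By \eqref{eq:PQ}, $Q$ is a regular function on the conic $A^2+B^2+V^2=VAB$, defined over $\Q$ and integral over $\Z[A]$. For $G\in\Z[A,B]$, the trace and norm of $Q-G$ therefore lie in $\Z[A]$. The two branches of the conic at infinity are conjugate. Taking leading coefficients, we conclude:
\begin{equation}\label{eq:integral}
\text{if }Q-G=(\theta+o(1))A^i,\text{ then $\theta$ is an algebraic integer.}
\end{equation}

Each term in the sum \eqref{eq:half} is asymptotic to a power of $\mu$ times $A^{3n-2n_1}$. So there are at least two terms. If there are exactly two, with labels differing by $\pm(-1,1)$, then $V/2$ is an integer. In that case $V\equiv6\pmod{32}$ by \cite{Zhang}, and weights of labels of degree $1$ are odd, hence $3$ modulo $4$.

The degrees $n_x,n_y$ are coprime integers. If $N=W_m$, the candidates for degree $n_1$ are $(m+1)\bx$ and $\bz$. If $N=Z$ and $n>2$, then $2n_1\le3n$ leaves only $\bz+\bx$, $2\by$ and one $m\bx$. Equating degrees gives the four cases below.

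Whenever $n_x=1$, we shift the index of the fan of $x$ so that $Z_j$ has degree $j$. Then $Z_0=V=C+C'$. We may assume that $C=\mu+O(X^{-2})$, after replacing $\mu$ by $1/\mu$ if necessary.

\subsubsection*{Case 1: $n=2$}
If $N=W_2$, then $Q-N\to-(1+\mu^{-2})/2$, which is irrational. If $N=Z$, the labels $3\bx$, $\bz+\bx$, $\bz+\by$, $3\by$ contribute $\mu^3,\mu,\mu^{-1},\mu^{-3}$ to the limit of the sum in \eqref{eq:half}. The first occurs only with the second, and the fourth only with the third. The limit is an even integer, so it is $V$ or $V(V^2-2)$, and $V$ is even. Since $Z=XY-V\equiv3\pmod4$, we get $Q\equiv0$ or $1\pmod4$. This contradicts \eqref{eq:cong}.

\subsubsection*{Case 2: $N=Z$ and $(n_x,n_y)=(1,2)$}
The labels of degree $n_1=4$ are $\bz+\bx$ and one or both of $4\bx$, $2\by$. Suppose that there are two labels in all. Then $V$ is even, and Lemma~\ref{lem:cells} gives $Q=Z-\frac V2T_\bs+O(A^{-1})$ with $\deg\bs=1$. Here $Z=(X^2-1)Z_1-XV\equiv2\pmod4$. So $Q\equiv1\pmod4$, contradicting \eqref{eq:cong}.

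Suppose that all three occur. We compute $Z^3\eta-Z$ up to $o(1/X)$. Using $C+C'=V$ and $1/(CC')=1-4/X^2$, the labels of degree $4$ contribute
\[
\lambda\Bigl(C+\frac{C^2}{C'}+\frac1C\Bigr)=(V^2-1)Z_1-\frac{4V^2\mu+\mu+5\mu^{-1}+\mu^{-3}+o(1)}X .
\]
Those of degree $5$ contribute $(\mu^3+\mu+\mu^{-1})/X$, and $E_x$ is negligible.

Next, $u=\phi_y^-(\tilde u)$ with $\tilde u=y^++O(\delta)$, and $E_y\sim(\tilde u-y^+)/(2Y^2)$. Apply Corollary~\ref{cor:gap} to $\tilde u$, as in Lemma~\ref{lem:cells}. Up to $O(A^{-8})$, the number $(\tilde u-y^+)/2$ is the sum of $N_c^{-2}$ over some of the two fractions of degree $3$ between $y$ and its right parent. Their labels are $2\by-\bx$ and $3(\by-\bx)$. So $Z^3E_y=(\epsilon_1\mu^{-3}+\epsilon_2\mu^{-5}+o(1))/X$ with $\epsilon_i\in\{0,1\}$.

Expanding the square root, we find $2Q=2Z-(V^2-1)Z_1+(\theta+o(1))/X$, where
\[
\theta=4V^2\mu-\mu^3+4\mu^{-1}+(1-\epsilon_1)\mu^{-3}-\epsilon_2\mu^{-5}+\tfrac34\mu(V^2-1)^2 .
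\]
As $Q$ is an integer, $\theta=0$. But $\theta>0$ in the real embedding with $\mu>1$.

\subsubsection*{Case 3: $N=Z$, $(n_x,n_y)=(2,3)$, and $3\bx,2\by\in\mathcal C$}
Here $V$ is even. Choose $A,B$ to be the weights of $\by-\bx$ and $2\bx-\by$. Then $X=AB-V$, $Y=XA-B$ and $Z=XY-A$. Up to $O(A^{-1})$, only the labels $2\by$, $3\bx$ and $\bz+\bx$ contribute to $Z^3\eta-Z$. They give
\[
(AB^2-VB-A)+(A^3-3A)+A=VY-3A .
\]
Therefore
\[
Q=Z-\tfrac12(VY-3A)+\tfrac38V^2A=Y\bigl(X-\tfrac V2\bigr)+\bigl(\tfrac38(V^2+4)-1\bigr)A .
\]
Now $Y$ is even, $X\equiv V/2\equiv A\equiv3\pmod4$, and $V^2\equiv36\pmod{128}$. So $Q\equiv14A\equiv2\pmod8$, contradicting \eqref{eq:cong}.

\subsubsection*{Case 4: $n_x=1$, and $N=Z_n$ with $n\ge4$ or $N=W_n$ with $n\ge3$}
Here $V$ is even, and $\mathcal C$ contains the fractions of weights $Z_j$ and $W_j$ for all $j>n$. Since $Z_j^2+W_j^2=VZ_{2j}$, Lemma~\ref{lem:cells} gives
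\[
\frac{N^2}{Q^2}=1+V\epsilon+\chi\frac{N^2}{Y^4}+O(A^{-6}),\qquad\epsilon=N^2\sum_{j=n+1}^{n+2}\frac{Z_{2j}}{Z_j^2W_j^2}.
\]
We have $\chi=1$ if $N=Z_4$ and $2\by\in\mathcal C$, and $\chi=0$ otherwise.

As a series in $\alpha,\beta$, the product $N\epsilon$ has integer coefficients. It is a monomial of degree $n-2$ plus terms of degree at most $n-4$. Let $G=T_\bs^k$ have the same leading monomial. Then
\[
Q-N+\tfrac V2G=(\theta+o(1))A^{n-4},\qquad\theta\in\tfrac V2\Z[\mu]+\tfrac38V^2\mu^i-\tfrac\chi2\mu^j
\]
for some integers $i,j$. If $\chi=0$, then $\theta$ is not an algebraic integer, because $V\equiv2\pmod4$. This contradicts \eqref{eq:integral}. If $\chi=1$, then $n=4$, so $\theta$ equals the integer on the left, which is divisible by $3$. But the formula for $\theta$ shows that it is a unit at $3$.

\section{Several leading terms}\label{sec:tie}

It remains to treat the case in which the least degree $n$ in $\mathcal C$ is attained more than once. Then $\rho=1$ and $n_x=1$, and the labels of degree $n$ are $\{n\bx,\bz\}$, $\{\bz,2\by\}$ or $\{2\bx,\bz,2\by\}$. So, for some fixed $j$,
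\begin{equation}\label{eq:tie}
R\sim\frac{\mu^{2j}X^{2n}}\Theta,\qquad\Theta=1+\mu^{-2}=\frac V\mu\quad\text{or}\quad\Theta=1+\mu^{-2}+\mu^{-4}=\frac{V^2-1}{\mu^2}.
\end{equation}
Moreover, $(v,u)$ contains two adjacent labelled Markov fractions $s,s'$, namely $\bz$ and one of $\bz+\bx$, $\bz+\by$.

\subsection{A formal identity}

In this section the symbols $\lambda,w,\kappa,C,F,e,\Phi,\tau_k,Z_k$ refer to the fraction of weight $V$. After a reflection, $x$ is the $k$th member of its fan, where $k\to\infty$. Put $\tau=\tau_k$, so that $\lambda=\tau^{-o(1)}$ and $\eta=O(\tau^2)$.

Apply Corollary~\ref{cor:fan} repeatedly with $\gamma=\tau$. All digits are positive, and $e(u)$ and $e(v)$ have the asymptotic expansions
\begin{equation}\label{eq:fg}
f=w^{k_0}\tau\,\Phi\bigl(w^{k_1}\tau\,\Phi(\cdots)\bigr),\qquad g=w^{l_0}\tau\,\Phi\bigl(w^{l_1}\tau\,\Phi(\cdots)\bigr).
\end{equation}
Here $(k_i)$ and $(l_i)$ are fixed sequences of integers whose consecutive terms differ by at most $2$. We regard $f,g$ as power series in $\tau$ over $\Z[w^{\pm1},(1+w)^{-1}]$.

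Substituting them in \eqref{eq:eta} gives a series $\hat\eta$. Its first coefficient is a product of integer powers of $w$ and $1\pm w$ with a factor $\pm(1-w^J)$, $J\geq 1$. Hence
\[
\hat R=\frac1{\hat\eta(1+\hat\eta)}=\sum_{i\ge-n}R_i(w)\tau^i,\qquad R_i\in\Q(w)\cap\Z((w)),
\]
and the $R_i$ reduce modulo $2$ to elements of $\F_2(w)$.

Since $\tau'=1/\tau$, Lemma~\ref{lem:round} gives
\[
R=R_0(w)+\sum_{i=1}^n\bigl(R_{-i}(w)\tau^{-i}+R_{-i}(1/w)\tau^i\bigr).
\]
Comparing this with the asymptotic expansion $\hat R$, we obtain
\begin{equation}\label{eq:laurent}
R_i(w)=R_{-i}(1/w)\quad(1\le i\le n),\qquad R_i(w)=0\quad(i>n).
\end{equation}
So $\hat R$ is a Laurent polynomial in $\tau$, and $R$ is its value. If $V\to\infty$, then \eqref{eq:laurent} holds identically in $w$.

\subsection{The case of fixed $V$}

We use Siegel's theorem in the following form \cite{LeVeque}. If a polynomial over a number field $K$ has at least three roots of odd multiplicity, then it takes square values at only finitely many integers of $K$.

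Let $K=\Q(\lambda)$. We may assume that $k$ has fixed parity, so that $\tau$ is a fixed multiple of the fourth power of a unit. Since $\hat R(\tau)=Q^2$, all nonzero roots of $\hat R$ have even multiplicity. So $\hat R$ is $R_{-n}\tau^{-n}$ times the square of a polynomial over $K$, and the number $R_{-n}\tau^{-n}$ is a square in $K$. By \eqref{eq:tie} it equals $\mu^{2j}(C\lambda^k)^{2n}/\Theta$. Thus $\Theta$ is a square in $K$.

However, $V/\mu$ has valuation $1$ at the inert prime $3$. Also $V^2-1$ is a non-square integer coprime to $V^2-4$, so it is not a square in $K$. This is a contradiction.

\subsection{The case $V\to\infty$}

Now $w$ is a variable. We first show that the series \eqref{eq:fg} converge.

\begin{lemma}\label{lem:bounded}
The sequences $(k_i)$ and $(l_i)$ are bounded.
\end{lemma}

\begin{proof}
Let $K_i=k_0+\dots+k_{i-1}$ and $L_i=l_0+\dots+l_{i-1}$. We work modulo $2$, where $\Phi(t)=1+t$. Then
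\[
\hat\eta=\frac1{1+w}\sum_{i\ge1}(w^{K_i}+w^{L_i})\tau^i=\sum_{j\ge0}\hat R^{-2^j}.
\]
Let $2^r$ be the largest power of $2$ dividing all exponents of $\hat R$. For $i\equiv2^r\pmod{2^{r+1}}$, the coefficients of $\tau^i$ in $\hat\eta$ and $1/\hat R$ agree. By \eqref{eq:laurent}, $1/\hat R$ is a rational function vanishing at $\tau=\infty$, and it is not a function of $\tau^{2^{r+1}}$. So along this progression $w^{K_i}+w^{L_i}$ is a linear recurrence sequence over $\F_2(w)$ which is not eventually zero.

For any discrete valuation, there is $\theta$ such that the terms of such a sequence have valuation at least $\theta i-O(1)$, and equal to $\theta i+O(1)$ on a set of indices with bounded gaps. Indeed, rescale so that the dominant characteristic roots are units. Their contribution then has the same minimal valuation on all blocks of a suitable fixed length, and the rest tends to zero.

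Use the valuations at $w=0$ and $w=\infty$. We get $\theta_1\le\theta_2$ with the following properties. Whenever the term is nonzero, both $K_i$ and $L_i$ lie in $[\theta_1i-O(1),\theta_2i+O(1)]$. Each of the relations $\min(K_i,L_i)=\theta_1i+O(1)$ and $\max(K_i,L_i)=\theta_2i+O(1)$ holds on a set of such indices with bounded gaps.

Take a late block of bounded length containing three indices from each set. The sequences $K_i,L_i$ have bounded second differences. So if one of them is $\theta_ji+O(1)$ at two indices of the block, then it is so throughout the block. If $\theta_1=\theta_2$, this applies to both sequences. If $\theta_1<\theta_2$, it applies to one sequence for each $j$, and these two sequences must be different. In either case $k_i$ and $l_i$ are uniformly bounded on the block.
\end{proof}

Fix $w\in(0,1)$ and put $V=w^{1/2}+w^{-1/2}$. By Lemma~\ref{lem:bounded}, only finitely many maps $t\mapsto w^i\tau\Phi(t)$ occur in \eqref{eq:fg}. For small $|\tau|$ they contract a disc about $0$, so the series $f,g$ converge. Also $\Phi$ sends the right half-plane onto the disc with diameter $[1,V^2/4]$. So, for $\tau$ near any positive number, these maps send the half-plane into a fixed compact part of it. Hence \eqref{eq:fg} defines positive analytic functions of $\tau>0$. By analytic continuation,
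\begin{equation}\label{eq:global}
\sum_{|i|\le n}R_i(w)\tau^i=\frac1{\eta(1+\eta)}\qquad\text{for all }0<w<1,\ \tau>0,
\end{equation}
where $\eta$ is now given by \eqref{eq:eta} with $e(u)=f$ and $e(v)=g$. Since $f,g>0$, we have $u-v<1$.

The Markov fractions deform in the same way. Place the fan at the points $e=\frac{1+w}2w^i\tau$, with weights
\[
Z_{k+i}=\frac V{\sqrt{V^2-4}}\bigl((w^i\tau)^{1/2}+(w^i\tau)^{-1/2}\bigr),
\]
and define their descendants by \eqref{eq:triple} and \eqref{eq:exchange}. These formulas are algebraic consequences of the Markov equation, so they remain valid. The maps $\phi^+$ of the fan are $e\mapsto w^i\tau\Phi(e)$. They send $[0,\infty]$ to disjoint intervals separated by the fan points. By \eqref{eq:triple}, $s$ and $s'$ are images of the point $p=\infty$ under finite compositions of them. So the order of $v,s,s',u$ does not depend on $(w,\tau)$. If $\bs,\bs'$ are the labels of $s,s'$, then
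\[
1>u-v\ge|s-s'|=1-\frac{T_{\bs+\bs'}}{T_\bs T_{\bs'}}.
\]

Now put $\tau=cw^\theta$ with $c>0$, and let $w\to0$. Let $\ell$ be the linear form taking the value $i+\theta$ on the label of $Z_{k+i}$. The second relation in \eqref{eq:exchange} shows by induction that $T_{\mathbf r}\asymp\lambda^{|\ell(\mathbf r)|}$ for every primitive $\mathbf r$. Choose $\theta$ so that $\ell(\bs)\ell(\bs')<0$. Then $T_{\bs+\bs'}/(T_\bs T_{\bs'})\to0$, so $\eta\to\frac12$. By \eqref{eq:global},
\[
\sum_{|i|\le n}R_i(w)w^{i\theta}c^i\longrightarrow\frac43\qquad\text{for every }c>0 .
\]
Using $2n+1$ values of $c$, we conclude that $R_0(w)\to\frac43$ as $w\to0$. This is impossible, because $R_0\in\Q(w)\cap\Z((w))$.

Every case has led to a contradiction. This proves Theorem~\ref{thm:unique}, and with it Theorems~\ref{thm:general} and~\ref{thm:main}. \qed

\end{document}
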